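\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Sur}{\mathcal{S}}
\newcommand{\tu}{\tau_{u}}
\newcommand{\eps}{\varepsilon}

\title{Minimality of the homeomorphism groups of the pseudo-arc and the Lelek fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the pseudo-arc or the Lelek fan. We prove that the only group topology on $\Homeo(X)$ strictly coarser than the topology of uniform convergence is the indiscrete one. In particular $\Homeo(X)$ is a minimal topological group. We also prove that $\Homeo(X)$ has no minimum Hausdorff group topology. Together these results answer a question of Megrelishvili and Polev. As an application, we show that the homeomorphism group of the pseudo-arc has no non-trivial continuous isometric representation on a reflexive Banach space.
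\end{abstract}
\maketitle

\section{Introduction}

Group topologies in this paper are not required to be Hausdorff. A Hausdorff topological group is \textbf{minimal} if it has no strictly coarser Hausdorff group topology, and \textbf{totally minimal} if all its Hausdorff quotients are minimal. It is \textbf{a-minimal} if its topology is contained in every Hausdorff group topology on the same abstract group. Compact groups are minimal, but so are many very large groups, such as the infinite symmetric group and the unitary group of Hilbert space. We refer to the survey \cite{dm} for the theory and for many examples.

For a compact metric space $X$, let $\Homeo(X)$ be its group of homeomorphisms with the topology $\tu$ of uniform convergence. Stoyanov asked whether $\Homeo(X)$ is minimal whenever $X$ is homogeneous (see \cite{dm}). This is so for the Cantor set by Gamarnik \cite{gamarnik}, for the circle by Gartside--Glyn \cite{gg}, and for closed surfaces by de la Nuez Gonz\'alez \cite{nuez}. Van Mill \cite{vanmill} showed that it fails for the Menger curve. The group of the circle is even a-minimal \cite{gg,mp}, while by Chang--Gartside \cite{cg} the groups of the Cantor set and the Hilbert cube are not.

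A \textbf{continuum} is a compact connected metric space. We are concerned with two classical one-dimensional continua. The \textbf{pseudo-arc} is the unique non-degenerate chainable, hereditarily indecomposable continuum \cite{bing}; it is homogeneous. The \textbf{Lelek fan} is the unique smooth fan whose endpoints are dense \cite{bo,charatonik}. Megrelishvili and Polev asked in \cite[Section 5]{mp} whether the homeomorphism groups of these two spaces are minimal, and whether they are a-minimal. To our knowledge, none of the four cases was known. We settle all of them.

\begin{thm}\label{thm_intro_1}
Let $X$ be the pseudo-arc or the Lelek fan. Every group topology on $\Homeo(X)$ which is strictly coarser than $\tu$ is indiscrete. In particular, $\Homeo(X)$ is totally minimal.
\end{thm}

\begin{thm}\label{thm_intro_2}
Let $X$ be the pseudo-arc or the Lelek fan. The group $\Homeo(X)$ is not a-minimal. In fact it has no minimum Hausdorff group topology.
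\end{thm}

Both theorems are proved in Section \ref{sec_main}, as Theorems \ref{thm_minimal} and \ref{thm_no_minimum}. Our tool is the \textbf{approximate projective homogeneity} of the two continua, which comes from their presentations as quotients of projective Fra\"iss\'e limits by Irwin--Solecki \cite{irwin_solecki} and Barto\v{s}ov\'a--Kwiatkowska \cite{bk}. It allows us to replace homeomorphisms by maps onto an arc or a finite fan, at the price of an arbitrarily small error.

Here is a rough idea of the proof of Theorem \ref{thm_intro_1}. Let $W$ be a symmetric neighborhood of the identity in a strictly coarser group topology. We show that $W$ contains a $\tu$-neighborhood $V$ of the identity together with an element $g$ which crushes a large subcontinuum. For such $g$ and $V$ we prove that
\begin{equation}\label{eqn_nine}
\Homeo(X)=V\,(g^{-1}Vg)\,V\,(g^{-1}Vg)\,V .
\end{equation}
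So $W^9$ is the whole group. The point is that the exponent does not depend on how small $V$ is. For the Cantor set, Uspenskij \cite{uspenskij} obtains minimality from the semigroup structure of the Roelcke compactification. That method relies on Roelcke precompactness, which fails for the pseudo-arc (Proposition \ref{prop_roelcke}). We use a lifting argument of mountain-climbing type instead.

Finally, we give an application of minimality.

\begin{thm}\label{thm_intro_3}
Let $P$ be the pseudo-arc. Every strongly continuous representation of $\Homeo(P)$ by linear isometries of a reflexive Banach space is trivial. Consequently, every continuous weakly almost periodic function on $\Homeo(P)$ is constant.
\end{thm}

This is Theorem \ref{thm_reps} of Section \ref{sec_app}. The corresponding statement is due to Megrelishvili \cite{meg_trivial} for the increasing homeomorphisms of the interval, and to Ben Yaacov--Tsankov \cite{bt} for the homeomorphism group of the Lelek fan.

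\subsection{Notation} We write $I=[0,1]$, and we write composition of maps as juxtaposition. All metrics are denoted by $d$. For $f\colon X\to\mathbb{R}$, $\|f\|$ is the supremum norm. For $\delta>0$ we put
\[V_\delta=\{g\in\Homeo(X) \ : \ d(gx,x)<\delta \textrm{ for all } x\in X\}.\]
These sets are symmetric and form a neighborhood basis of the identity for $\tu$.

\section{Approximate projective homogeneity}\label{sec_homog}

This section contains the background on the two continua. The general facts of continuum theory which we use can be found in \cite{nadler}.

A continuous map $\pi\colon X\to Y$ of compact metric spaces is a \textbf{$\delta$-map} if all its fibers have diameter less than $\delta$. By compactness, there is then $\kappa>0$ such that
\[d(\pi x,\pi y)<\kappa \implies d(x,y)<\delta.\]
We call such a $\kappa$ a \textbf{modulus} for the $\delta$-map $\pi$.

\subsection{The pseudo-arc}

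Let $P$ be the pseudo-arc, and let $\Sur$ be the set of continuous surjections $P\to I$. Since $P$ is chainable, $\Sur$ contains a $\delta$-map for every $\delta>0$. Since $P$ is indecomposable, it is partitioned into uncountably many \textbf{composants}. Each composant is dense, and any two of its points lie in a subcontinuum contained in it.

\begin{thm}[Irwin--Solecki \cite{irwin_solecki}]\label{thm_is}
For all $f,f'\in\Sur$ and $\eps>0$ there is $h\in\Homeo(P)$ with $\|fh-f'\|<\eps$.
\end{thm}

For $f\in\Sur$ and $\kappa>0$, set
\[V(f,\kappa)=\{g\in\Homeo(P) \ : \ \|fg-f\|<\kappa\}.\]
This is a symmetric $\tu$-neighborhood of the identity, and
\begin{equation}\label{eqn_coset}
ab^{-1}\in V(f,\kappa) \iff \|fa-fb\|<\kappa .
\end{equation}
If $\pi\in\Sur$ is a $\delta$-map with modulus $\kappa$, then $V(\pi,\kappa)\subseteq V_\delta$.

\begin{lem}\label{lem_lift}
Let $J$ be a compact interval, $p\colon J\to I$ a continuous surjection, $f\in\Sur$ and $\eps>0$. There is a continuous surjection $s\colon P\to J$ with $\|ps-f\|<\eps$.
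\end{lem}

\begin{proof}
Take any continuous surjection $s_0\colon P\to J$. Apply Theorem \ref{thm_is} to $ps_0$ and $f$ to get $h$, and put $s=s_0h$.
\end{proof}

For $0<\eta<1/2$, let $\rho_\eta\colon I\to I$ be equal to $0$ on $[0,\eta]$, equal to $1$ on $[1-\eta,1]$, and affine in between. Note that $|\rho_\eta(t)-t|\leq\eta$ for all $t$.

\begin{lem}\label{lem_factor}
Let $f_1,f_2\in\Sur$ and $0<\eta<1$. There are $s\in\Sur$ and continuous maps $\gamma_1,\gamma_2\colon I\to I$ such that for $i=1,2$:
\begin{enumerate}
\item $\|\gamma_is-f_i\|<\eta$;
\item $\gamma_is(x)=f_i(x)$ whenever $f_i(x)\in\{0,1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\delta$ so that $d(x,y)<\delta$ implies $|f_i(x)-f_i(y)|<\eta/2$ for $i=1,2$. Let $s\in\Sur$ be a $\delta$-map with modulus $\kappa$, and let $N>1/\kappa$. For $0\leq k\leq N$ pick $x_k\in s^{-1}(k/N)$. Let $\gamma_i'$ take the value $f_i(x_k)$ at $k/N$ and be affine between these points. If $s(x)\in[k/N,(k+1)/N]$, then $x$ is within $\delta$ of both $x_k$ and $x_{k+1}$. Hence $\|\gamma_i's-f_i\|<\eta/2$, and $\gamma_i=\rho_{\eta/2}\gamma_i'$ is as required.
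\end{proof}

The following theorem is needed only for Theorem \ref{thm_intro_2}.

\begin{thm}[Lewis \cite{lewis}]\label{thm_lewis}
Let $U\subseteq P$ be open, and let $p,q$ be points of a subcontinuum of $P$ which is disjoint from $\overline{U}$. There is $h\in\Homeo(P)$ which sends $p$ to $q$ and is the identity on $U$.
\end{thm}

\subsection{The Lelek fan}

Let $2^\omega\subseteq I$ be the middle-thirds Cantor set. The \textbf{Cantor fan} is the set of points $[c,t]=(tc,t)\in\mathbb{R}^2$ with $c\in2^\omega$ and $t\in I$, with the maximum metric. Its \textbf{top} is $v=(0,0)$, so that $d([c,t],v)=t$. For $t>0$ we call $c$ the \textbf{base} of $[c,t]$. We write $x\preceq y$ if $x$ lies on the segment from $v$ to $y$.

A subcontinuum of the Cantor fan which contains $v$ is a union of segments starting at $v$. The maximal such segments are its \textbf{spokes}, and their ends other than $v$ are its \textbf{endpoints}. By \cite{bo,charatonik}, all non-degenerate subcontinua of this kind with a dense set of endpoints are homeomorphic. Fix one of them and call it $L$; this is the Lelek fan. Homeomorphisms between such continua fix $v$ and preserve $\preceq$. Every spoke is nowhere dense in $L$. So by the Baire category theorem, each non-empty open subset of $L$ meets uncountably many spokes.

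A \textbf{sector} is a non-empty, relatively clopen subset $A$ of $L\setminus\{v\}$. A sector is a union of spokes with the top removed. Its closure $\overline{A}=A\cup\{v\}$ has a dense set of endpoints, so it is homeomorphic to $L$. We let $G_A$ be the group of homeomorphisms of $L$ which are the identity off $A$. Every homeomorphism of $\overline{A}$ extends to an element of $G_A$. For $D\subseteq2^\omega$ clopen, the set $L_D$ of points of $L\setminus\{v\}$ with base in $D$ is either empty or a sector.

A \textbf{finite fan} is a subcontinuum $T$ of the Cantor fan which contains $v$ and has finitely many, but at least three, spokes. A map $L\to T$ is \textbf{admissible} if it is a continuous surjection which fixes $v$ and preserves $\preceq$.

\begin{thm}[Barto\v{s}ov\'a--Kwiatkowska \cite{bk}]\label{thm_bk}
Let $T$ be a finite fan, $f,f'\colon L\to T$ admissible maps, and $\eps>0$. There is $h\in\Homeo(L)$ with $d(fh(x),f'(x))<\eps$ for all $x\in L$.
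\end{thm}

\begin{lem}\label{lem_model}
For every $\delta>0$ there are a finite fan $T$ with endpoints $e_1,\ldots,e_n$, an admissible $\delta$-map $\pi\colon L\to T$, and non-empty open sets $O_i\subseteq\pi^{-1}(e_i)$ which lie in pairwise disjoint sectors.
\end{lem}

\begin{proof}
Partition $2^\omega$ into finitely many clopen sets of diameter less than $\delta/2$. Let $D_1,\ldots,D_n$ be the pieces $D$ with $L_{D}\neq\emptyset$; we may assume $n\geq3$. Let $m_i$ be the largest value of $d(\cdot,v)$ on $L_{D_i}$. Choose $c_i\in D_i$ and $0<m_i'<m_i$ with $m_i-m_i'<\delta/2$. Let $T$ be the finite fan with endpoints $e_i=[c_i,m_i']$. For $c\in D_i$ put $\pi[c,t]=[c_i,\min(t,m_i')]$, and let $O_i=\{x\in L_{D_i} : d(x,v)>m_i'\}$.
\end{proof}

\begin{lem}\label{lem_two_points}
Let $\delta>0$.
\begin{enumerate}
\item If $x,y,z\in L$ and $x\not\preceq y$, there is $h\in\Homeo(L)$ with $d(hx,z)<\delta$ and $d(hy,v)<\delta$.
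\item If $A$ is a sector and $y\in A$, there is $h\in G_A$ with $d(hy,v)<\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\pi\colon L\to T$ be an admissible $\delta$-map, with modulus $\kappa$. Write $x=[c,t]$, and note that $t>0$. Since $x\not\preceq y$, there are a clopen set $D\ni c$ and $0\leq a<t$ such that either $y\notin L_D$ or $d(y,v)\leq a$. After shrinking $D$, we can find a sector $B$ which is disjoint from $L_D\cup\{y\}$.

Define $\varphi\colon L\to T$ as follows. On $\overline{B}$ it is a homeomorphism $\overline{B}\to L$ followed by $\pi$. For $[c',t']\in L_D$, using scalar multiplication in $\mathbb{R}^2$, put
\[\varphi[c',t']=\min\Big(1,\max\Big(0,\frac{t'-a}{t-a}\Big)\Big)\cdot\pi(z).\]
Elsewhere $\varphi$ takes the value $v$. Then $\varphi$ is admissible, $\varphi(x)=\pi(z)$, and $\varphi(y)=\pi(v)$. By Theorem \ref{thm_bk} there is $h$ with $\pi h$ within $\kappa$ of $\varphi$. This $h$ works.

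(2) Apply (1) to the Lelek fan $\overline{A}$, with $x$ on a spoke which does not contain $y$.
\end{proof}

\begin{lem}\label{lem_crush}
Let $g\in\Homeo(L)$ and $\delta>0$. Suppose that an open set $O\subseteq L\setminus\{v\}$ contains a point $z$ with $d(gz,v)<\delta$. Then there is a sector $A$ which meets $O$ and satisfies $d(gx,v)<\delta$ for all $x\in A$.
\end{lem}

\begin{proof}
Endpoints are dense, so we may assume that $z$ is an endpoint. Since $g$ preserves $\preceq$, the spoke of $z$ is disjoint from the compact set $Z=\{x : d(gx,v)\geq\delta\}$. The bases of the points of $Z$ therefore form a compact set which omits the base of $z$. Take $A=L_D$, where $D$ is a clopen neighborhood of the base of $z$ missing this set.
\end{proof}

\begin{rmk}\label{rmk_small}
If $A$ is a sector and $d(gx,v)<\delta/2$ for all $x\in A$, then $gG_Ag^{-1}=G_{gA}\subseteq V_\delta$.
\end{rmk}

\section{Coarser group topologies}\label{sec_top}

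We record two elementary facts about group topologies. In this section $X$ is any compact metric space and $G=\Homeo(X)$.

\begin{lem}\label{lem_net}
Let $\tau$ be a group topology on $G$ which is strictly coarser than $\tu$. There are distinct points $x,y\in X$ and a net $(g_\alpha,x_\alpha)$ in $G\times X$ such that $g_\alpha\to1$ in $\tau$, $x_\alpha\to x$, and $g_\alpha x_\alpha\to y$.
\end{lem}

\begin{proof}
Some $V_\eps$ contains no $\tau$-neighborhood of the identity. For each $\tau$-neighborhood $W$ of the identity, choose $g_W\in W$ and $x_W\in X$ with $d(g_Wx_W,x_W)\geq\eps$. Now pass to a subnet, using compactness of $X^2$.
\end{proof}

\begin{rmk}\label{rmk_swap}
Replacing $(g_\alpha,x_\alpha)$ by $(g_\alpha^{-1},g_\alpha x_\alpha)$ exchanges the roles of $x$ and $y$.
\end{rmk}

\begin{lem}\label{lem_indiscrete}
Let $\tau$ be a group topology on $G$. If $W^9=G$ for every symmetric $\tau$-neighborhood $W$ of the identity, then $\tau$ is indiscrete.
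\end{lem}

\begin{proof}
Every $\tau$-neighborhood of the identity contains $W^9$ for some such $W$.
\end{proof}

\section{Bounded products in the group}\label{sec_products}

We now prove Formula \eqref{eqn_nine} for each of the two continua, in Lemmas \ref{lem_key_P} and \ref{lem_key_L}. These two lemmas carry most of the proof of Theorem \ref{thm_intro_1}.

For the pseudo-arc we start with a lifting lemma. It says that if $f'$ crushes a subcontinuum on which $f$ is onto, then $f$ can be changed almost at will while $f'$ stays almost fixed.

\begin{lem}\label{lem_double_lift}
Let $f,f',a_1,a_2\in\Sur$. Suppose that there are subcontinua $C$ and $D$ of $P$ such that
\[f(C)=I,\qquad f'(C)=\{0\},\qquad a_1(D)=I,\qquad a_1|_D=a_2|_D .\]
Then for every $\eps>0$ there are $h_1,h_2\in\Homeo(P)$ with
\[\|fh_1-a_1\|<\eps,\qquad \|fh_2-a_2\|<\eps,\qquad \|f'h_1-f'h_2\|<\eps .\]
\end{lem}

\begin{proof}
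We may assume $\eps<1$. Put $\eta=\eps/7$. By Lemma \ref{lem_factor}, there are $s\in\Sur$ and $\gamma,\gamma'\colon I\to I$ with
\[\|\gamma s-f\|<\eta,\qquad\|\gamma's-f'\|<\eta,\qquad\gamma(s(C))=I,\qquad\gamma'(s(C))=\{0\}.\]
By the same lemma there are $t\in\Sur$ and $\beta_1,\beta_2\colon I\to I$ with $\|\beta_it-a_i\|<\eta$ and $\beta_1(t(D))=I$. On the interval $t(D)$ we have $|\beta_1-\beta_2|<2\eta$. Extend $(\beta_1-\beta_2)|_{t(D)}$ continuously to $I$ with the same bound, add the extension to $\beta_2$, and truncate to have values in $I$. After this change,
\[\|\beta_it-a_i\|<3\eta \quad (i=1,2) \qquad\textrm{and}\qquad \beta_1=\beta_2 \textrm{ on } t(D).\]
In particular $\gamma s$, $\beta_1t$ and $\beta_2t$ belong to $\Sur$.

Among the pairs of points of $s(C)$ at which $\gamma$ takes the values $0$ and $1$, choose a closest pair. Let $J$ be the interval between them. Then $\gamma(J)=I$, the map $\gamma$ has exactly one zero $\sigma_0$ in $J$, and $\gamma'=0$ on $J$. In the same way choose an interval $K\subseteq t(D)$ such that $\beta_1(K)=I$ and $\beta_1$ has exactly one zero $\theta_0$ in $K$.

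Let $\Omega$ be the set of $(\sigma_1,\sigma_2,\theta)\in I^3$ satisfying
\[|\gamma(\sigma_1)-\beta_1(\theta)|<\eta,\qquad|\gamma(\sigma_2)-\beta_2(\theta)|<\eta,\qquad|\gamma'(\sigma_1)-\gamma'(\sigma_2)|<\eta .\]
This set is open in $I^3$ and contains $\omega=(\sigma_0,\sigma_0,\theta_0)$. Let $\Omega_0$ be the component of $\omega$ in $\Omega$. It is open in $I^3$ and path connected.

\begin{claim}\label{claim_onto}
Each of the three coordinate projections maps $\Omega_0$ onto $I$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim_onto}]
Let $0<\zeta<\eta$. By Lemma \ref{lem_lift}, there are $s_1,s_2\colon P\to J$ with $\|\gamma s_i-\beta_it\|<\zeta$. Since $\gamma'=0$ on $J$, the continuum
\[M=\{(s_1(x),s_2(x),t(x)) \ : \ x\in P\}\]
lies in $\Omega$. Pick $x$ with $t(x)=\theta_0$. Then $\gamma(s_i(x))<\zeta$ for $i=1,2$. As $\sigma_0$ is the only zero of $\gamma$ in the compact set $J$, the point $(s_1(x),s_2(x),t(x))$ is as close to $\omega$ as we wish when $\zeta$ is small. For small $\zeta$, then, $M$ meets $\Omega_0$ and so $M\subseteq\Omega_0$. The third projection of $M$ is $I$.

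By Lemma \ref{lem_lift} again, there is $t'\colon P\to K$ with $\|\beta_1t'-\gamma s\|<\zeta$. Since $\beta_1=\beta_2$ on $K$, the continuum
\[M'=\{(s(x),s(x),t'(x)) \ : \ x\in P\}\]
lies in $\Omega$. If $s(x)=\sigma_0$, then $\beta_1(t'(x))<\zeta$, so $t'(x)$ is close to $\theta_0$ when $\zeta$ is small. As before, $M'\subseteq\Omega_0$ for small $\zeta$. The first two projections of $M'$ are $I$.
\end{proof}

By the claim, there is a path $(p_1,p_2,q)\colon I\to\Omega_0$ along which each coordinate takes both values $0$ and $1$. Thus $p_1$, $p_2$ and $q$ are surjections of $I$. By Lemma \ref{lem_lift}, choose $r\in\Sur$ with $qr$ so close to $t$ that $\|\beta_iqr-\beta_it\|<\eta$ for $i=1,2$. By Theorem \ref{thm_is}, choose $h_i\in\Homeo(P)$ with $sh_i$ so close to $p_ir$ that
\[\|\gamma sh_i-\gamma p_ir\|<\eta\qquad\textrm{and}\qquad\|\gamma'sh_i-\gamma'p_ir\|<\eta .\]
Now consider the sequence of maps
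\[fh_i,\quad\gamma sh_i,\quad\gamma p_ir,\quad\beta_iqr,\quad\beta_it,\quad a_i .\]
The successive distances are less than $\eta,\eta,\eta,\eta$ and $3\eta$, where the third estimate holds because the path lies in $\Omega$. So $\|fh_i-a_i\|<\eps$. Likewise the successive distances in
\[f'h_1,\quad\gamma'sh_1,\quad\gamma'p_1r,\quad\gamma'p_2r,\quad\gamma'sh_2,\quad f'h_2\]
are all less than $\eta$, so $\|f'h_1-f'h_2\|<\eps$.
\end{proof}

\begin{lem}\label{lem_key_P}
Let $\varphi\in\Sur$ and $g\in\Homeo(P)$. Suppose that some subcontinuum $C$ satisfies $\varphi(C)=I$ and $\varphi(gC)=\{0\}$. Then Formula \eqref{eqn_nine} holds with $V=V(\varphi,\kappa)$, for every $\kappa>0$.
\end{lem}

\begin{proof}
Let $a\in\Homeo(P)$ and $0<\eta<\min(\kappa,1)/2$. Put $f_0=\rho_\eta\varphi$ and $f_1=\rho_\eta\varphi a$. For each of these maps, the preimages of $0$ and of $1$ have non-empty interior, so they meet every composant. Hence there are subcontinua $D_0$ and $D_1$, lying in different composants, with $f_0(D_0)=f_1(D_1)=I$. They are disjoint, so the Tietze extension theorem gives $m\in\Sur$ which agrees with $f_0$ on $D_0$ and with $f_1$ on $D_1$.

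Apply Lemma \ref{lem_double_lift} with $(f,f')=(\varphi,\varphi g)$, first to $(a_1,a_2)=(f_0,m)$ and then to $(a_1,a_2)=(f_1,m)$. We obtain $h_1,h_2,k_1,k_2\in\Homeo(P)$ with
\begin{align*}
\|\varphi h_1-f_0\|&<\eta, & \|\varphi h_2-m\|&<\eta, & \|\varphi gh_1-\varphi gh_2\|&<\eta,\\
\|\varphi k_1-f_1\|&<\eta, & \|\varphi k_2-m\|&<\eta, & \|\varphi gk_1-\varphi gk_2\|&<\eta.
\end{align*}
Recall that $\|f_0-\varphi\|\leq\eta$ and $\|f_1-\varphi a\|\leq\eta$. By Formula \eqref{eqn_coset}, the elements $h_1$, $k_2h_2^{-1}$ and $ak_1^{-1}$ lie in $V$, and the elements $h_2h_1^{-1}$ and $k_1k_2^{-1}$ lie in $g^{-1}Vg$. It remains to write
\[a=(ak_1^{-1})(k_1k_2^{-1})(k_2h_2^{-1})(h_2h_1^{-1})h_1 .\qedhere\]
\end{proof}

Here is the corresponding statement for the Lelek fan.

\begin{lem}\label{lem_key_L}
For every $\delta>0$ there are non-empty open sets $O_1,\ldots,O_n$, lying in pairwise disjoint sectors of $L$, with the following property. If $g\in\Homeo(L)$ and each $O_i$ contains a point $z$ with $d(gz,v)<\delta/2$, then Formula \eqref{eqn_nine} holds with $V=V_\delta$.
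\end{lem}

\begin{proof}
Let $\pi\colon L\to T$ and $O_1,\ldots,O_n$ be given by Lemma \ref{lem_model} for $\delta/2$, and let $\kappa$ be a modulus for $\pi$. For a sector $A$ write $A^c=L\setminus\overline{A}$. Call $A$ \emph{balanced} if both $A$ and $A^c$ meet every $O_i$.

\begin{claim}\label{claim_balanced}
If $A$ and $B$ are balanced sectors, there is $u\in V_{\delta/2}$ with $u(A)=B$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim_balanced}]
Both $\overline{A}$ and $\overline{B}$ are Lelek fans. The restrictions of $\pi$ to them are admissible, since their images contain all endpoints of $T$. By Theorem \ref{thm_bk} there is a homeomorphism $u\colon\overline{A}\to\overline{B}$ with $d(\pi u(x),\pi(x))<\kappa$ for all $x\in\overline{A}$. It moves each point by less than $\delta/2$. Do the same for $A^c$ and $B^c$, and glue the two maps at $v$.
\end{proof}

\begin{claim}\label{claim_split}
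Let $U_1,\ldots,U_m$ be non-empty open subsets of $L\setminus\{v\}$. There is a sector $B$ such that both $B$ and $B^c$ meet every $U_j$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim_split}]
Each $U_j$ meets infinitely many spokes. So we can choose $y_j,y_j'\in U_j$ such that all $2m$ points have distinct bases. Take $B=L_D$, where the clopen set $D$ contains the bases of the $y_j$ and omits the bases of the $y_j'$.
\end{proof}

Let $g$ be as in the statement. Apply Lemma \ref{lem_crush} to each $O_i$ and take the union of the resulting sectors. This gives a sector $A_0$ which meets every $O_i$ and satisfies $d(gx,v)<\delta/2$ for all $x\in A_0$. Intersect $A_0$ with the sector given by Claim \ref{claim_split} for the sets $A_0\cap O_i$. We get a balanced sector $A\subseteq A_0$, and $G_A\subseteq g^{-1}V_\delta g$ by Remark \ref{rmk_small}.

Now let $a\in\Homeo(L)$. By Claim \ref{claim_split} for the sets $O_i$ and $a^{-1}O_i$, there is a sector $B$ such that both $B$ and $aB$ are balanced. By Claim \ref{claim_balanced}, there are $u_1,u_2,w\in V_{\delta/2}$ with
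\[u_1(A)=B,\qquad u_2(aB)=A,\qquad w(A)=A^c .\]
The homeomorphism $u_2au_1$ preserves $A$, so it lies in $G_AG_{A^c}=G_A\,wG_Aw^{-1}$. Therefore
\[a\in u_2^{-1}\,G_A\,w\,G_A\,w^{-1}u_1^{-1}\subseteq V_\delta\,(g^{-1}V_\delta g)\,V_\delta\,(g^{-1}V_\delta g)\,V_\delta .\qedhere\]
\end{proof}

A topological group $G$ is \textbf{Roelcke precompact} if for each neighborhood $V$ of the identity there is a finite set $F$ with $G=VFV$. The next observation is not used later and may be known to experts. We include it to justify the comment on \cite{uspenskij} in the introduction.

\begin{prop}\label{prop_roelcke}
$\Homeo(P)$ is not Roelcke precompact.
\end{prop}

\begin{proof}
Fix $\pi\in\Sur$ and let $V=V(\pi,1/20)$. Give $I^2$ the maximum metric. For $n\geq1$, let $F_n$ be $\pi$ followed by a path which runs monotonically $n$ times around the boundary of $I^2$. By Theorem \ref{thm_is}, choose $a_n,b_n$ with $(\pi a_n,\pi b_n)$ within $1/20$ of $F_n$, and put $g_n=b_na_n^{-1}$.

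Suppose that $g_m$ and $g_n$ lie in the same set $VfV$. Then $g_m=ug_nu'$ with $u,u'\in V(\pi,1/10)$, so $(\pi,\pi g_m)$ is within $1/10$ of $(\pi,\pi g_n)u'$. Hence $F_ma_m^{-1}$ and $F_na_n^{-1}u'$ are within $1/5$ of each other, and they never take antipodal values. These two maps have continuous angle functions about the center of the square, whose oscillations are $m$ and $n$ full turns. Since $P$ is connected, the difference of the angle functions oscillates by less than one turn. So $m=n$, and no finite family of sets $VfV$ covers the group.
\end{proof}

\section{Main theorems}\label{sec_main}

\subsection{Minimality}

\begin{thm}\label{thm_minimal}
Let $X$ be $P$ or $L$, and let $\tau$ be a group topology on $G=\Homeo(X)$ which is strictly coarser than $\tu$. Then $\tau$ is indiscrete.
\end{thm}

We first derive the consequences, which complete Theorem \ref{thm_intro_1}.

\begin{cor}\label{cor_embedding}
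Let $X$ be $P$ or $L$. Every non-trivial continuous homomorphism from $\Homeo(X)$ to a Hausdorff topological group is a topological embedding. In particular, $\Homeo(X)$ is topologically simple and totally minimal.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor_embedding}]
The pullback of the topology of the target is a group topology which is contained in $\tu$ and is not indiscrete. So it equals $\tu$. The second assertion follows by considering quotient maps, and the identity map to a coarser Hausdorff group topology.
\end{proof}

For the Lelek fan, simplicity (even as an abstract group) was proved in \cite{bk}.

\begin{proof}[Proof of Theorem \ref{thm_minimal} for the pseudo-arc]
Let $x$, $y$ and $(g_\alpha,x_\alpha)$ be given by Lemma \ref{lem_net}, and put $r=d(x,y)/3$. We may assume that $d(x_\alpha,x)<r/2$ and $d(g_\alpha x_\alpha,y)<r/2$ for all $\alpha$. Let $C_\alpha$ be the component of $x_\alpha$ in
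\[E_\alpha=\{z\in P \ : \ d(z,x)\leq r \textrm{ and } d(g_\alpha z,y)\leq r\}.\]
This is a proper closed subset of $P$. By the boundary bumping theorem, $C_\alpha$ meets its boundary. So $C_\alpha$ contains a point $z$ with $d(z,x)=r$ or $d(g_\alpha z,y)=r$. After passing to a subnet, the same alternative holds for all $\alpha$. By Remark \ref{rmk_swap}, replacing $C_\alpha$ by $g_\alpha C_\alpha$ if necessary, we may assume that it is the first one.

Choose a continuous $\varphi\colon P\to I$ with $\varphi(z)=1$ when $d(z,x)\leq r/2$, and $\varphi(z)=0$ when $d(z,x)\geq r$. Then $\varphi\in\Sur$, and for all $\alpha$,
\begin{equation}\label{eqn_crush}
\varphi(C_\alpha)=I\qquad\textrm{and}\qquad\varphi(g_\alpha C_\alpha)=\{0\}.
\end{equation}

Let $W$ be a symmetric $\tau$-neighborhood of the identity. Since $\tau\subseteq\tu$, we have $V(\pi,3\kappa)\subseteq W$ for some $\pi\in\Sur$ and $\kappa>0$. By Theorem \ref{thm_is}, choose $h$ with $\|\pi h-\varphi\|<\kappa$. For $u\in V(\varphi,\kappa)$ we have
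\[\|\pi huh^{-1}-\pi\|=\|\pi hu-\pi h\|<3\kappa .\]
Thus $V(\varphi,\kappa)\subseteq h^{-1}Wh$. The set $h^{-1}Wh$ is again a symmetric $\tau$-neighborhood of the identity, so it contains some $g_\alpha$. By Formula \eqref{eqn_crush} and Lemma \ref{lem_key_P}, $(h^{-1}Wh)^9=G$. So $W^9=G$, and Lemma \ref{lem_indiscrete} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_minimal} for the Lelek fan]
Let $x$, $y$ and $(g_\alpha,x_\alpha)$ be given by Lemma \ref{lem_net}. Since $\preceq$ is antisymmetric, by Remark \ref{rmk_swap} we may assume that $x\not\preceq y$.

\begin{claim}\label{claim_sector}
For every $\tau$-neighborhood $U$ of the identity and every non-empty open set $O\subseteq L\setminus\{v\}$, there is a sector $A$ which meets $O$ and satisfies $G_A\subseteq U$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim_sector}]
Choose a symmetric $\tau$-neighborhood $U_1$ of the identity with $U_1^3\subseteq U$, and $\eps>0$ with $V_\eps\subseteq U_1$. By Lemma \ref{lem_two_points}(1), there is $h\in G$ with $hx\in O$ and $d(hy,v)<\eps/2$. For large $\alpha$, the element $g=hg_\alpha h^{-1}$ lies in $U_1$, the point $z=hx_\alpha$ lies in $O$, and $d(gz,v)<\eps/2$. By Lemma \ref{lem_crush} and Remark \ref{rmk_small}, some sector $A$ meeting $O$ satisfies $G_A\subseteq g^{-1}V_\eps g\subseteq U$.
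\end{proof}

Let $W$ be a symmetric $\tau$-neighborhood of the identity, and choose $\delta>0$ with $V_\delta\subseteq W$. Let $O_1,\ldots,O_n$ be given by Lemma \ref{lem_key_L} for this $\delta$. Choose a $\tau$-neighborhood $U$ of the identity with $U^n\subseteq W$. By the claim, there are sectors $A_i$ meeting $O_i$ with $G_{A_i}\subseteq U$. The $O_i$ lie in pairwise disjoint sectors, so after shrinking we may assume that the $A_i$ are pairwise disjoint.

Pick $z_i\in A_i\cap O_i$. By Lemma \ref{lem_two_points}(2), there is $k_i\in G_{A_i}$ with $d(k_iz_i,v)<\delta/2$. The element $g=k_1\cdots k_n$ lies in $U^n\subseteq W$, and $gz_i=k_iz_i$ for each $i$. By Lemma \ref{lem_key_L} we get $W^9=G$. Again Lemma \ref{lem_indiscrete} finishes the proof.
\end{proof}

\subsection{Absence of a minimum topology}

We turn to Theorem \ref{thm_intro_2}. In the spirit of Chang--Gartside \cite{cg}, we use a topology in which homeomorphisms with thin support are close to the identity.

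For $g\in\Homeo(X)$, let $\supp(g)$ be the open set $\{x : gx\neq x\}$. For a Borel probability measure $\mu$ on $X$ and $\eps>0$, put
\[N(\mu,\eps)=\{g\in\Homeo(X) \ : \ \mu(\supp(g))<\eps\}.\]
These sets are symmetric, and
\begin{gather*}
N(\mu,\eps/2)^2\subseteq N(\mu,\eps),\qquad hN(\mu,\eps)h^{-1}=N(h_*\mu,\eps),\\
N\big(\tfrac12(\mu+\nu),\eps/2\big)\subseteq N(\mu,\eps)\cap N(\nu,\eps).
\end{gather*}
So they form a neighborhood basis of the identity for a group topology $\sigma$. Point masses show that $\sigma$ is Hausdorff.

\begin{thm}\label{thm_no_minimum}
Let $X$ be $P$ or $L$. Then $\tu\not\subseteq\sigma$, and the only group topology on $\Homeo(X)$ contained in both $\tu$ and $\sigma$ is the indiscrete one. Hence $\Homeo(X)$ is not a-minimal and has no minimum Hausdorff group topology.
\end{thm}

\begin{proof}
By Theorem \ref{thm_minimal}, it is enough to show that $\tu\not\subseteq\sigma$. We will find $c>0$ such that no set $N(\mu,\eps)$ is contained in $V_c$.

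Let $X=P$, and put $c=\diam(P)/2$. Each composant is dense, so it contains a continuum of diameter greater than $c$. This gives uncountably many pairwise disjoint such continua. Given $\mu$ and $\eps$, one of them, say $C$, is $\mu$-null. Choose $r>0$ so that $\{x : d(x,C)\leq r\}$ has measure less than $\eps$, and let $U$ be the complement of this set. Pick $p,q\in C$ with $d(p,q)>c$. By Theorem \ref{thm_lewis}, there is $h$ with $h(p)=q$ which is the identity on $U$. Then $h\in N(\mu,\eps)\setminus V_c$.

Let $X=L$. There are uncountably many spokes, so for some $c>0$ there are uncountably many endpoints $e$ with $d(e,v)>2c$. Given $\mu$ and $\eps$, choose such an $e$ whose spoke, with the top removed, is $\mu$-null. As $D$ shrinks to the base of $e$, the sectors $L_D$ decrease to this null set. So some sector $A\ni e$ has $\mu(A)<\eps$. By Lemma \ref{lem_two_points}(2), there is $h\in G_A$ with $d(he,v)<c$. Then $h\in N(\mu,\eps)\setminus V_c$.
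\end{proof}

\section{Application to representations}\label{sec_app}

For a Banach space $E$, let $\Iso(E)$ be its group of linear isometries with the strong operator topology. A \textbf{representation} of a topological group $G$ on $E$ is a continuous homomorphism $G\to\Iso(E)$. We use the following two facts.

\begin{thm}[Megrelishvili \cite{meg_operator,meg_flows}]\label{thm_meg}
\leavevmode
\begin{enumerate}
\item If $E$ is reflexive, then the strong and weak operator topologies agree on $\Iso(E)$.
\item Every continuous weakly almost periodic function on a topological group is a matrix coefficient of a representation on a reflexive Banach space.
\end{enumerate}
\end{thm}

By Corollary \ref{cor_embedding}, in order to exclude all non-trivial representations of $\Homeo(P)$ it suffices to exclude embeddings. We do this with the interlacing argument of Raynaud \cite{raynaud} and Kalton \cite{kalton}.

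\begin{thm}\label{thm_reps}
Every representation of $\Homeo(P)$ on a reflexive Banach space is trivial. Every continuous weakly almost periodic function on $\Homeo(P)$ is constant.
\end{thm}

\begin{proof}
By Theorem \ref{thm_meg}(2), it is enough to prove the first statement. Suppose that $R\colon\Homeo(P)\to\Iso(E)$ is a non-trivial representation with $E$ reflexive. By Corollary \ref{cor_embedding}, $R$ is a topological embedding. Put $c=\diam(P)/4$. By Theorem \ref{thm_meg}(1), there are $\eps>0$ and finitely many coefficients $\psi_j(g)=\langle R(g)\xi_j,\xi_j^*\rangle$, with $\xi_j\in E$ and $\xi_j^*\in E^*$, such that
\begin{equation}\label{eqn_coeff}
\max_j|\psi_j(g)-\psi_j(1)|<2\eps\implies g\in V_c .
\end{equation}
Choose $0<\delta<c/2$ so that this maximum is less than $\eps$ for all $g\in V_\delta$. Let $\pi\in\Sur$ be a $\delta$-map with modulus $\kappa$, and fix an integer $k>3/\kappa$.

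For $n\geq1$, let $\lambda_n\colon I\to I$ be equal to $0$ on $[0,1-2^{-n}]$, equal to $1$ on $[1-2^{-n-1},1]$, and affine in between. Thus $\lambda_1\geq\lambda_2\geq\cdots$. For $\bar n=(n_1<\cdots<n_k)$ put
\[f_{\bar n}=\frac1k\sum_{i=1}^k\lambda_{n_i}\pi\in\Sur .\]
By Theorem \ref{thm_is}, choose $g_{\bar n}$ with $\|\pi g_{\bar n}-f_{\bar n}\|<\kappa/3$. We compare $g_{\bar n}g_{\bar m}^{-1}$ for two relative positions of $\bar n$ and $\bar m$.

First let $n_1<m_1<n_2<m_2<\cdots<n_k<m_k$. Then $0\leq f_{\bar n}-f_{\bar m}\leq1/k$, so $\|\pi g_{\bar n}-\pi g_{\bar m}\|<\kappa$. By Formula \eqref{eqn_coset}, $g_{\bar n}g_{\bar m}^{-1}\in V_\delta$.

Next let $n_k<m_1$. On the set $\{\pi\leq1-2^{-m_1}\}$, the map $f_{\bar m}$ vanishes while $f_{\bar n}$ takes every value in $I$. Pick $z_0\in\pi^{-1}(0)$ and $z\in P$ with $d(z,z_0)\geq2c$. There is $x$ with $f_{\bar m}(x)=\pi(z_0)$ and $f_{\bar n}(x)=\pi(z)$. Then $d(g_{\bar m}x,z_0)<\delta$ and $d(g_{\bar n}x,z)<\delta$, so $d(g_{\bar n}x,g_{\bar m}x)>c$. Hence $g_{\bar n}g_{\bar m}^{-1}\notin V_c$.

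Now write
\[\psi_j(g_{\bar n}g_{\bar m}^{-1})=\big\langle R(g_{\bar m})^{-1}\xi_j,\ R(g_{\bar n})^*\xi_j^*\big\rangle ,\]
and take all limits along a fixed non-principal ultrafilter on the positive integers. Since $E$ is reflexive, the iterated weak limits
\[\zeta_j=\lim_{m_1}\cdots\lim_{m_k}R(g_{\bar m})^{-1}\xi_j,\qquad \zeta_j^*=\lim_{n_1}\cdots\lim_{n_k}R(g_{\bar n})^*\xi_j^*\]
exist. The pairing is separately weakly continuous. Evaluating the limits from the inside out, we get
\[\lim_{n_1}\lim_{m_1}\cdots\lim_{n_k}\lim_{m_k}\psi_j(g_{\bar n}g_{\bar m}^{-1})=\langle\zeta_j,\zeta_j^*\rangle=\lim_{n_1}\cdots\lim_{n_k}\lim_{m_1}\cdots\lim_{m_k}\psi_j(g_{\bar n}g_{\bar m}^{-1}).\]
By the first case, the left side is within $\eps$ of $\psi_j(1)$ for every $j$. So the same is true of the right side. Thus there are $\bar n$ and $\bar m$ with $n_k<m_1$ such that $|\psi_j(g_{\bar n}g_{\bar m}^{-1})-\psi_j(1)|<2\eps$ for every $j$. By Formula \eqref{eqn_coeff}, $g_{\bar n}g_{\bar m}^{-1}\in V_c$, which contradicts the second case.
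\end{proof}

\end{document}
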